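\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\CO{{\mathcal O}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\one{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}

\title[Sharp local energy decay]{Sharp local energy decay on asymptotically Euclidean manifolds of limited regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a metric perturbation of the Laplacian on $\R^d$, $d\ge2$, of size $|x|^{-\rho}$, with only $k\ge0$ derivatives controlled at infinity. We prove that the low frequency local decay $t^{-d/2}$ for the Schr\"odinger and Klein--Gordon equations holds for all such operators if and only if $k+\rho\ge(d+1)/2$. The decay $t^{-d}$ for the wave equation holds if and only if $k+\rho\ge d$. Bounded measurable coefficients are allowed, there is no loss $t^\varepsilon$, and the estimates extend to general groups $e^{itf(P)}$. For non-trapping $C^2$ metrics they are global in energy.
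\end{abstract}

\maketitle

\section{Introduction}

We determine how much regularity and decay a metric perturbation of the Laplacian on $\R^d$, $d\ge2$, needs at infinity for the local energy to decay at the Euclidean rate. If the perturbation has size $|x|^{-\rho}$ and $k$ of its derivatives are controlled, the answer depends only on $k+\rho$. The limitation comes from waves which are reflected once, at a distance of order $t$.

For smooth long range perturbations, polynomial decay was obtained by Bouclet \cite{Bo}. Bony and H\"afner \cite{BH} reached the Euclidean rates up to a factor $t^\varepsilon$, with weights $\<x\>^{-s}$ where $s=d/2$ for the Schr\"odinger equation and $s=d-1$ or $d$ for the wave equation. Bouclet and Burq \cite{BB} removed this factor, for $s>[d/2]+2$ and $s>d+1$ respectively. Royer \cite{Ro} then compared the Schr\"odinger flow with the free one. Faster wave decay for short range perturbations in odd dimensions is proved in \cite{BH2}. All these works assume symbol estimates of every order. It is pointed out in \cite{BH} that less should suffice, but the amount is not quantified.

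Less is known for irregular metrics. Shapiro \cite{Sh} and Jayasinghe, Morgan, Shapiro and Yang \cite{JMSY} prove logarithmic decay for rough wave speeds without any non-trapping condition. Char\~ao and Ikehata \cite{CI} obtain a slow polynomial rate for Lipschitz speeds under a smallness condition. Away from thresholds, Mourre theory gives decay from finitely many commutators \cite{JMP,BGS}. For potentials in dimension $3$, Goldberg \cite{Go} proved the rate $t^{-3/2}$ for any decay faster than $|x|^{-2}$, which agrees with the exponent $(d+1)/2$ found here.

We write $\partial$ for the Euclidean gradient and $\partial^j$ for any derivative of order $j$. As in \cite{BH}, we study
\[
P=-b\dive(G\,\partial\, b),
\]
defined by its quadratic form on $b^{-1}H^1(\R^d)$. The real symmetric matrix $G$ and the real function $b$ are measurable and satisfy, for some $C>0$,
\begin{equation}\tag{H1}\label{H1}
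C^{-1}I_d\le G(x)\le CI_d,\qquad C^{-1}\le b(x)\le C .
\end{equation}
We fix $k\in\N=\{0,1,\dots\}$ and $\rho>0$ with $k+\rho>1$, and assume that, for some $R_0\ge1$,
\begin{equation}\tag{H2}\label{H2}
|\partial^j(G-I_d)|+|\partial^j(b-1)|\lesssim|x|^{-\rho-j}\qquad\text{for }0\le j\le k,\ |x|\ge R_0 .
\end{equation}
The setting of \cite{BH} is that of smooth coefficients satisfying \eqref{H2} for every $k$.

In the low frequency statements, $\chi\in C_0^\infty(\R)$ is any function whose support contains no eigenvalue of $P$. This is automatic if $\chi$ is supported near $0$ (see Section \ref{s22}). If $k\ge1$ and $G,b\in C^1(\R^d)$, there are no eigenvalues at all, by Koch and Tataru \cite{KT}. We set
\[
\CL_s(t)=1\ \text{ if }s>d/2,\qquad \CL_s(t)=\ln t\ \text{ if }s=d/2 .
\]

\begin{theorem}\label{t1}
Assume \eqref{H1}--\eqref{H2}, $d\ge2$ and $k+\rho\ge3/2$. For $s\ge d/2$ and $t\ge2$, we have

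$i)$ for the wave equation
\begin{align}
\Big\|\<x\>^{1-d}\frac{\sin t\sqrt P}{\sqrt P}\chi(P)\<x\>^{1-d}\Big\|&\lesssim t^{1-d}\CL_{d-1}(t)&&\text{if }k+\rho\ge d-1,\label{w1}\\
\big\|\<x\>^{-d}e^{it\sqrt P}\chi(P)\<x\>^{-d}\big\|&\lesssim t^{-d}&&\text{if }k+\rho\ge d.\label{w2}
\end{align}

$ii)$ for $f(P)=\sqrt{1+P}$, $P$ or $P+P^2$
\begin{equation}\label{s1}
\big\|\<x\>^{-s}e^{itf(P)}\chi(P)\<x\>^{-s}\big\|\lesssim t^{-d/2}\CL_s(t)\qquad\text{if }k+\rho\ge\frac{d+1}2 .
\end{equation}

$iii)$ for the pure fourth order Schr\"odinger equation
\begin{equation}\label{s2}
\big\|\<x\>^{-s}e^{itP^2}\chi(P)\<x\>^{-s}\big\|\lesssim t^{-d/4}\CL_s(t)\qquad\text{if }k+\rho\ge\frac{d+2}4 .
\end{equation}
\end{theorem}

This follows from a general result, which also gives a rate below these thresholds. We consider real functions $f\in C^\infty(]0,+\infty[)$ and, for $\alpha>0$, the conditions
\begin{equation}\label{f}
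|f'(x)|\gtrsim x^{\alpha-1},\qquad |f^{(j)}(x)|\lesssim x^{\alpha-j}\quad\text{for all }j\ge1 .
\end{equation}
We put $\beta=k+\rho-\theta$, where $\theta\in[0,1[$ is any number such that
\begin{equation}\label{theta}
\theta\ge1/2\ \text{ unless }f(x)=\sqrt x,\qquad\qquad\theta>1-2\rho\ \text{ if }k=1 .
\end{equation}
Thus, except when $k=1$ and $\rho\le1/2$, one can take $\beta=k+\rho$ for the wave equation and $\beta=k+\rho-1/2$ for the other equations.

\begin{theorem}\label{t2}
Assume \eqref{H1}--\eqref{H2} and $d\ge2$. Suppose that \eqref{f} holds near $0$ and that $f'\ne0$ on $\supp\chi\,\cap\,]0,+\infty[$. For $\gamma\in\{0,1\}$, $s\ge d/2$ and $t\ge2$, we have
\[
\big\|\<x\>^{-s}P^{-\gamma/2}e^{itf(P)}\chi(P)\<x\>^{-s}\big\|\lesssim t^{-\frac{d-\gamma}{2\alpha}}\CL_s(t)+t^{-s}+t^{-\beta}.
\]
\end{theorem}

To remove the energy cut-off, we assume that
\begin{equation}\tag{H3}\label{H3}
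k\ge2,\quad G,b\in C^2(\R^d),\quad\text{and the Hamiltonian flow of }b^2G\xi\cdot\xi\text{ is non-trapping.}
\end{equation}

\begin{theorem}\label{t3}
Assume \eqref{H1}--\eqref{H3} and $d\ge2$. Then Theorem \ref{t1} holds without the factor $\chi(P)$.
\end{theorem}

The high frequency part of this statement is the following.

\begin{theorem}\label{t4}
Assume \eqref{H1}--\eqref{H3}. Suppose that \eqref{f} holds for $x\ge x_0\ge4$, and let $\chi\in C_0^\infty(\R)$ equal $1$ on $[0,x_0]$. For $s\ge1$, $0\le\mu\le\min(s,\beta)$, $\mu'\le(\alpha-1/2)\mu$ and $t>0$, we have
\[
\big\|\<x\>^{-s}P^{\mu'}e^{itf(P)}(1-\chi)(P)\<x\>^{-s}\big\|\lesssim t^{-\mu}.
\]
\end{theorem}

Finally, the exponents $k+\rho$ and $k+\rho-1/2$ cannot be improved.

\begin{theorem}\label{t5}
Let $d\ge2$ and $k+\rho>1$. Let $\chi\in C_0^\infty(\R)$ and $E>0$ satisfy $\chi(E)f'(E)\ne0$. Suppose either that $f(x)=\sqrt x$ and $\beta_0=k+\rho$, or that the second derivative of $\xi\mapsto f(\xi^2)$ is nonzero at $\sqrt E$ and $\beta_0=k+\rho-1/2$. Then there is a smooth non-trapping operator $P$ without eigenvalues, satisfying \eqref{H1}--\eqref{H2}, such that for every $s$
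\[
\limsup_{t\to+\infty}\ t^{\beta_0}\big\|\<x\>^{-s}\sin(tf(P))\chi(P)\<x\>^{-s}\big\|>0 .
\]
\end{theorem}

\begin{remark}\rm
$i)$ By Theorem \ref{t5}, each condition on $k+\rho$ in \eqref{w1}--\eqref{s2} is necessary. Since the classes increase as $\rho$ decreases, \eqref{w2} and \eqref{s1} also fail in general when $k+\rho\le1$. The assumption $k+\rho\ge3/2$ is an additional one only for \eqref{w1} with $d=2$ and for \eqref{s2} with $d\le3$. In these cases Theorem \ref{t2} gives weaker sufficient conditions.

$ii)$ For smooth coefficients, we obtain the rates of \cite{BB} with the weights of \cite{BH}, except for a logarithm when $s=d/2$. The logarithm is already present for $e^{-it\Delta}$, as one sees by testing its kernel on $\<x\>^{-d/2}\one_{|x|\le\sqrt t/10}$.

$iii)$ If $k=1$ and $\rho\le1/2$ (wave equation) or $\rho\le1/4$ (other equations), we obtain any $\beta<3\rho$. We do not know the optimal exponent in this range. It plays no role in \eqref{w2} and \eqref{s1}.
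\end{remark}

As in \cite{BH}, we decompose dyadically in frequency and use the theorem of Hunziker, Sigal and Soffer \cite{HSS}. In Section \ref{s2s} we apply it to an operator whose coefficients are smoothed in a way depending on $t$. The discarded part has size about $t^{-k-\rho}$, so Duhamel's formula alone would give $t^{1-k-\rho}$. The improvement comes from a bilinear estimate, Proposition \ref{bil}, which says that an outgoing and an incoming wave overlap only briefly. The frequencies are summed in Section \ref{s3}, and Theorem \ref{t5} is proved in Section \ref{s4}. Section \ref{s5} proves the resolvent and bilinear estimates. It uses the $r^p$ multipliers of Dafermos and Rodnianski \cite{DR} and the ghost weights of Alinhac \cite{Al}.

\section{Estimates at a fixed frequency}\label{s2s}

\subsection{Abstract setting}

Put $w=b^{-2}$ and $L=-w^{-1}\dive G\partial$, which is self-adjoint on $L^2(w\,dx)$. Since $P=b^{-1}Lb$, we may replace $P$ by $L$ in all the theorems. Recall the finite speed of propagation: $\cos(t\sqrt L)u$ is supported within distance $C|t|$ of $\supp u$ and depends only on the coefficients near that set. Here $C$ depends only on the constant in \eqref{H1}.

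We write $r=\<x\>$, and $\one_R$ is the indicator of $\{|x|\le R\}$. We fix $\chi_0\in C_0^\infty(\{|x|<2\};[0,1])$ equal to $1$ for $|x|\le1$. The Agmon--H\"ormander norms are
\[
\|F\|_{\CB}=\sum_{R\ge1\text{ dyadic}}R^{1/2}\|F\|_{L^2(R\le r<2R)},\qquad\|u\|_{\CB^*}=\sup_{R\ge1}R^{-1/2}\|\one_Ru\| .
\]
We use two parameters: a wave length $h\in\,]0,1]$ and a duration $W\ge1$. Constants never depend on them. We fix $0<\kappa\le1/4$, and $\delta>0$ small in terms of $d$ and $\kappa$.

\begin{definition}
A background is a triple $(g,w_0,S)$ with the following properties. The symmetric matrix $g$ and the function $w_0\asymp1$ are smooth with bounded derivatives, and
\begin{equation}\label{B1}
|g-I_d|+r|\partial g|\le\delta r^{-\kappa},\qquad|\partial w_0|\lesssim r^{-1-\kappa}.
\end{equation}
The gradient and connection $\nabla$, lengths, and the Laplacian $\Delta_g$ refer to the metric $g^{-1}$. The function $S\asymp|x|$ is smooth outside $0$ and equals $|x|$ near $0$. It satisfies $|\nabla S|\ge1/2$ and, with $n=\nabla S/|\nabla S|$ and for $|x|\ge1$,
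\begin{gather}
\big||\nabla S|-1\big|\lesssim\min(r^{-\kappa},Wr^{-1-\kappa}),\label{B2}\\
\nabla n=S^{-1}({\rm Id}-n\otimes n)+\CO(r^{-1-\kappa}),\qquad|\nabla_nn|\lesssim W^{1/2}r^{-3/2-\kappa}.\label{B3}
\end{gather}
A pair $(G,w)$ satisfying \eqref{H1} is admissible if $|G-w_0g|+|w-w_0|\lesssim hr^{-1-\kappa}$ outside a fixed ball.
\end{definition}

For $z=\xi+i\eta$ with $h\xi\in[1/8,8]$ and $0<\eta\le1/100$, set
\[
Q(z)=-\dive G\partial-z^2w,\qquad Du=(\partial u,u/h).
\]
If $u\in H^1$ and $Q(z)u=F+h\dive F'$, the real and imaginary parts of $\int Q(z)u\,\bar u$ give
\begin{equation}\label{eta}
\eta\|Du\|^2\lesssim\int|(F,F')|\,|Du|\,dx .
\end{equation}
The limiting absorption estimate for such $u$ is
\begin{equation}\label{lap}
\|Du\|_{\CB^*}\lesssim\|(F,F')\|_{\CB}.
\end{equation}
We say that it holds on $J\subset[1/4,4]$ if it holds uniformly for $h\xi\in J$ and $\eta$ small. The next two propositions are proved in Section \ref{s5}. The first does not involve $S$.

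\begin{proposition}\label{plap}
Let $(G_j,w_j)$ be admissible with parameters $h_j$ and uniform constants. Let $0<\im z_j\to0$ and $h_jz_j\to\xi_*\in[1/4,4]$. Assume one of the following.

$a)$ $h_j=h$ is constant, and $(G_j,w_j)$ converges almost everywhere to a pair whose operator $L$ does not have the eigenvalue $(\xi_*/h)^2$.

$b)$ $h_j\to0$, and $(G_j,w_j)$ agrees, on balls exhausting $\R^d$, with a fixed non-trapping $C^2$ pair.

\noindent Then \eqref{lap} holds for $(G_j,w_j)$ at $z_j$, uniformly in $j$.
\end{proposition}

For functions of $(t,x)$ we put $\wh F(\xi)=\int e^{it\xi}F(t)\,dt$ and regard $z$ as the operator $i(\partial_t+\eta)$. A \emph{source} is a Schwartz function of $t$ with values in $L^2(\R^d)$, compactly supported in $x$. Given $T\in\R$, we write
\begin{gather*}
\dot u=(\partial_t+\eta)u,\qquad\nabla^\pm u=\nabla u\pm\dot u\,n,\qquad\{u,v\}=\iint u(t,x)\cdot v(T-t,x)\,dt\,dx,\\
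r_W=\Big\<\frac xW\Big\>,\quad\tau=\Big\<\frac{t-S}W\Big\>,\quad\wt\tau=\Big\<\frac{T-t-S}W\Big\>,\quad p=\min(\tau,r_W),\quad\wt p=\min(\wt\tau,r_W).
\end{gather*}
The pairing is bilinear, and $\partial_t$ is symmetric for it. We fix $\nu=\kappa/100$ and set
\[
\CN(F)=\big\|r^{1/2+6\nu}\tau^{1/2+2\nu}(1+r_W/\wt\tau)F\big\|_{L^2(\R^{1+d})}.
\]

\begin{proposition}\label{bil}
Let $Q_1,Q_2$ come from admissible pairs with the same background, which satisfy \eqref{lap} on an open interval $J$. Let $I\Subset J$, let $F_1,F_2$ be sources with $\wh F_j$ supported in $I/h$, and put $v_j=Q_j(z)^{-1}F_j$. Then, uniformly for $T\in\R$ and small $\eta>0$,
\[
\big\{(p\wt p)^\nu|Dv_1|+r^{\nu^2}|\nabla^+v_1|\,,\,|Dv_2|\big\}\lesssim W\CN(F_1)\CN(F_2).
\]
\end{proposition}

We also need the result of \cite{HSS}, in the uniform form given in \cite[Section 2.1]{BH}.

\begin{theorem}[Hunziker, Sigal, Soffer]\label{hss}
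Let $H,A$ be self-adjoint, with $H\in C^\infty(A)$ and $\ad_A^jH$ bounded for all $j\ge1$. Assume that $\one_I(H)i[H,A]\one_I(H)\ge\delta_0\one_I(H)$ for an open interval $I$ and some $\delta_0>0$. For $\varphi\in C_0^\infty(I)$ and $M>0$,
\[
\big\|\<A\>^{-M}e^{itH}\varphi(H)\<A\>^{-M}\big\|\le C\<t\>^{-M},
\]
where $C$ depends only on $M,\varphi,I,\delta_0$ and bounds for finitely many of the $\|\ad_A^jH\|$, $j\ge1$.
\end{theorem}

\subsection{Regularization of the coefficients}\label{s22}

Put $\sigma=k+\rho$ and $c_0=(I_d,1)$. Let $\lambda$ be a dyadic frequency and $\lambda_-=\min(1,\lambda)$. We set
\[
h=\min(1,1/\lambda),\qquad c_\lambda(x)=(G,w)(x/\lambda_-),
\]
and let $L_\lambda$ be the operator with coefficients $c_\lambda$. A dilation conjugates $\sqrt L/\lambda$ to $h\sqrt{L_\lambda}$.

Let $\Sigma\subset\R$ be a closed set containing no eigenvalue of $L$. Unless \eqref{H3} holds, we assume that $\Sigma$ is bounded. Let $\varphi=\varphi_\lambda$ be bounded in $C^\infty$ and supported in
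\[
I_\lambda=\{\xi\in[1/2,2];\ \lambda^2\xi^2\in\Sigma\}.
\]
We only consider those $\lambda$ for which $I_\lambda\neq\emptyset$, so that $h\gtrsim1$ if $k\le1$. Let $\phi=\phi_\lambda$ be real, with $\phi'$ bounded in $C^\infty([1/2,2])$ and $|\phi'|\gtrsim1$ on $\supp\varphi$. Let $\theta$ satisfy \eqref{theta}, where $\theta<1/2$ is allowed only if $\phi$ is affine.

\begin{proposition}\label{dy}
Let $\Psi(\xi)=e^{iT\phi(h\xi)/h}\varphi(h\xi)$. For all $M$, uniformly in $\lambda$ and $T,R_1,R_2\ge1$,
\[
\big\|\one_{R_2}\Psi(\sqrt{L_\lambda})\one_{R_1}\big\|\lesssim\Big(\frac{R_1+R_2}T\Big)^M+\lambda_-^\rho\,T^{-\beta}(R_1R_2)^{3/4}.
\]
\end{proposition}

The rest of Section \ref{s2s} proves this. With $C_1$ large and $\varepsilon>0$ small, put
\[
W=T^\theta,\qquad R=\max\big(T^{1-\varepsilon},C_1(R_1+R_2)\big),\qquad\ell=T/R .
\]
The estimate is trivial if $T$ is bounded or $R>T$. So we assume that $T$ is large and $1\le\ell\le T^\varepsilon$.

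Extend $\Psi$ as an even function. By non-stationary phase, $\int_{|t|\ge CT}|\wh\Psi|\,dt=\CO(T^{-\infty})$. By finite speed of propagation we may therefore replace $c_\lambda$ by
\[
c=c_0+\chi_0(x/C'T)(c_\lambda-c_0),
\]
with $C'$ large. Until the end of Section \ref{s2s}, $L$ and $Q$ refer to $c$. We have $|\partial^j(c-c_0)|\lesssim\lambda_-^\rho r^{-\rho-j}$ for $j\le k$ and $|x|\ge R_0$.

Let $K\in C_0^\infty(\R^d)$ have integral $1$ and vanishing moments of orders $1,\dots,k$, and let $K_y=y^{-d}K(\cdot/y)$. Define
\[
V=(V_G,V_w)=(1-\chi_0)(x/R)\,(c-K_{h\ell}*c),\qquad\wt c=c-V .
\]
Objects associated with $\wt c$ carry a tilde. For $\kappa$ small, we have
\begin{align}
|\partial^jV|&\lesssim\lambda_-^\rho(h\ell)^{k-j}r^{-\sigma}&&\text{for }0\le j\le k,\label{V}\\
|\partial^j\wt c|&\lesssim(R/h)^{j-1}r^{-\kappa-j}&&\text{for }j\ge1,\ |x|\ge2R .\label{ct}
\end{align}
The first bound is Taylor's formula. For the second, note that $|\partial^j\wt c|\lesssim(h\ell)^{1-j}r^{-1-\kappa}$ there, and that $r\lesssim R\ell$ on the support of $\wt c-c_0$.

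The next lemma provides an approximate solution of the eikonal equation. For exact solutions under $C^2$ assumptions, see also \cite{CS,IS}.

\begin{lemma}\label{bg}
If $\kappa$ and $\varepsilon$ are small, $c$ and $\wt c$ are admissible for a common background, with uniform constants.
\end{lemma}

\begin{proof}
By \eqref{V}, $|V|\lesssim hr^{-1-\kappa}$, so it suffices to treat $c$. If $k=0$, take $(I_d,1,|x|)$. If $k\ge1$, write $c=(G,w)$ and put
\[
(g,w_0)=c_0+(1-\chi_0)(x/R_*)\,K_h*\big((G/w,w)-c_0\big),
\]
with $R_*$ large and fixed. Then \eqref{B1} holds, and $|G-w_0g|+|w-w_0|\lesssim hr^{-1-\rho}$ for $|x|\ge2R_*$.

If $k\ge2$, put $g'=g$. If $k=1$, let $\rho_1=\min(\rho,1)$ and take $\kappa$ such that $2\kappa<\rho_1$ and $1-2\rho_1+3\kappa\le\theta$. Define $g'$ by convolving $g$ at the scale $2^{j(1-\rho_1+2\kappa)}$ in the region $r\asymp2^j$ and gluing with a dyadic partition of unity. Then $|\partial^2g'|\lesssim r^{-2-2\kappa}$. Since $r\lesssim T$ on the support of $g-g'$, we also have
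\begin{equation}\label{gg}
|g-g'|\lesssim r^{-2\rho_1+2\kappa}\lesssim Wr^{-1-\kappa},\qquad|\partial(g-g')|+r^{-1}|g-g'|\lesssim r^{-1-\rho_1}\lesssim W^{1/2}r^{-3/2-\kappa}
\end{equation}
on that support. In both cases $g'=I_d$ for $|x|\le R_*/2$. Hence $|\partial^j(g'-I_d)|\le\delta r^{-\kappa-j}$ for $j\le2$, if $R_*$ is large.

Let $S$ be the distance to $0$ for the metric $g'^{-1}$. A unit speed geodesic $x(s)$ issued from $0$ satisfies $\partial_s^2|x(s)|^2=2+\CO(\delta)$, so $|x(s)|\asymp s$. In a parallel frame, the matrix of normal Jacobi fields solves
\[
Y''=-{\mathcal K}Y,\qquad Y(0)=0,\quad Y'(0)={\rm Id},\qquad|{\mathcal K}|\lesssim\delta\<s\>^{-2-\kappa}.
\]
Gronwall's lemma gives $Y=s({\rm Id}+\CO(\delta))$. Then $sY'-Y=-\int_0^ss'{\mathcal K}Y\,ds'=\CO(s\<s\>^{-\kappa})$. There are no conjugate points, so $\exp_0$ is a covering of $\R^d$, hence a diffeomorphism. Thus $S\asymp|x|$ is smooth outside $0$, and its Hessian on the level sets is $Y'Y^{-1}=S^{-1}{\rm Id}+\CO(r^{-1-\kappa})$.

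Passing from $g'$ to $g$ changes the metric by $\CO(r^{-\kappa})$ and the Christoffel symbols by $\CO(r^{-1-\kappa})$. This proves the first part of \eqref{B3}. The remaining bounds follow from \eqref{gg} and the identities
\[
|\nabla S|^2=1+(g-g')\partial S\cdot\partial S,\qquad\nabla_nn=({\rm Id}-n\otimes n)\nabla\ln|\nabla S| .\qedhere
\]
\end{proof}

There is $\eta_0>0$ such that, for $T\ge1/\eta_0$, both $c$ and $\wt c$ satisfy \eqref{lap} uniformly for
\begin{equation}\label{ul}
{\rm dist}(h\xi,I_\lambda)\le\eta_0,\qquad0<\eta\le\eta_0 .
\end{equation}
Indeed, otherwise the estimate fails along a sequence with $T_j\to\infty$, $\eta_j\to0$ and ${\rm dist}(h_j\xi_j,I_{\lambda_j})\to0$. Both pairs equal $c_{\lambda_j}$ for $|x|\le T_j^{1-\varepsilon}$. We may assume that $\lambda_j$ tends to $0$, is constant, or tends to infinity. In the first case the pairs converge almost everywhere to $c_0$. Each case contradicts Proposition \ref{plap}. The same argument, applied to $c_\lambda$ with $\lambda\to0$, shows that $P$ has no eigenvalues near $0$.

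We next replace initial data by sources spread out in time. Let $\vartheta\in C_0^\infty(]-1,1[)$ be even and nonnegative, with integral $1$. Let $u_1,u_2$ be real, of norm $1$, with $u_j$ supported in $\{|x|\le R_j\}$. Put
\begin{equation}\label{F}
F_j(t)=R_j^{-1}\vartheta(t/R_j)\,w\cos(t\sqrt L)u_j .
\end{equation}
It is supported in $\{|t|\le R_j,\ |x|\le CR_j\}$, and is the same for $c$ and $\wt c$ if $C_1$ is large. Moreover $\wh F_j(\xi)=w\,\mu_j(\xi,\sqrt L)u_j$, where
\[
\mu_j(\xi,y)=\int\vartheta(t)\cos(R_jt\xi)\cos(R_jty)\,dt .
\]
For $\xi\ge1/2$, the function $\mu_j(\xi,\xi)=(1+\wh\vartheta(2R_j\xi))/2$ is bounded below and has bounded derivatives, uniformly in $R_j\ge1$. Put $\Psi_1(\xi)=\Psi(\xi)/(\mu_1\mu_2)(\xi,\xi)$ for $\xi>0$. The spectral theorem and dominated convergence give
\begin{equation}\label{stone}
\int\Psi(\sqrt L)u_1\,u_2\,w\,dx=\lim_{\eta\downarrow0}\frac2\pi\int_0^\infty\xi\Psi_1(\xi)\im\Big(\int Q(\xi+i\eta)^{-1}\wh F_1(\xi)\,\wh F_2(\xi)\,dx\Big)d\xi,
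\end{equation}
and likewise for $\wt L$.

\subsection{The Mourre estimate}

\begin{lemma}\label{mou}
For all $M$, we have $\big\|\one_{R/C_1}\Psi(\wt L^{1/2})\one_{R/C_1}\big\|\lesssim(R/T)^M$.
\end{lemma}

\begin{proof}
As in \cite{BB}, we use a truncated generator of dilations,
\[
A=-i\big(X\cdot\partial+\tfrac12\dive X\big),\qquad X=(1-\chi_0)(x/3R)\,x .
\]
Let $\wt b=\wt w^{-1/2}$ and $\wt P=\wt b^{-1}\wt L\wt b$. The coefficients are smooth near $\supp X$. Hence $e^{isA}$ preserves the form domain of $\wt P$, and the conjugated form is smooth in $s$.

Near $\supp X$, the form of $h^2\wt P$ is a quadratic form in $(h\partial u,u)$ whose coefficients are polynomials in $\wt G$, $\wt b$ and $h\partial\wt b$. Commuting $j$ times with $A$ applies $X\cdot\partial$ at most $j$ times to these coefficients and introduces bounded factors. By \eqref{ct}, $\ad_A^j(h^2\wt P)$ is thus $\CO((R/h)^{j-1})$ as a form relative to $1+h^2\wt P$. For $j=1$, the differentiated coefficients and $h\partial\wt b$ are $\CO(R^{-\kappa})$, and $X=x$ for $|x|\ge6R$. Therefore, with $v=\wt bu$,
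\begin{equation}\label{com}
\big|(i[\wt P,A]u,u)-2(\wt Pu,u)\big|\lesssim R^{-\kappa}\|Dv\|^2+\|\one_{6R}Dv\|^2 .
\end{equation}

Let $h\xi_0\in I_\lambda$ and $z=\xi_0+i\eta$, where $\eta=\varepsilon_1/R$. If $(F,F')$ is supported in $\{|x|\le6R\}$, then \eqref{eta} and \eqref{lap} give
\[
\big\|h^{-1}\wt Q(z)^{-1}(F+h\dive F')\big\|\lesssim(R/\eta)^{1/2}\|(F,F')\| .
\]
By transposition, $\|\one_{6R}D\wt Q(z)^{-1}\|\lesssim(R/\eta)^{1/2}$. If $v$ is spectrally localized in $|\wt L^{1/2}-\xi_0|\le\eta$, then $\|\wt Q(z)v\|\lesssim\eta h^{-1}\|v\|$. Consequently $h^2\|\one_{6R}Dv\|^2\lesssim\varepsilon_1\|v\|^2$.

Fix $\varepsilon_1$ small, and consider
\[
H=\frac Rh\Big((1+h^2\xi_0^2)^{-1}-(1+h^2\wt P)^{-1}\Big),\qquad A'=\frac hRA .
\]
All the $\ad_{A'}^jH$, $j\ge1$, are uniformly bounded. As a function of $\wt P^{1/2}$, $H$ has derivative $\asymp R$ near $\xi_0$. So \eqref{com} yields a uniform Mourre estimate for $(H,A')$ on a fixed interval around $0$. Since $\<A'\>^M\one_R=\one_R$, Theorem \ref{hss} and Fourier inversion show that the spectral density of $H$, cut off on both sides by $\one_R$, is bounded in $C^\infty$ near $0$. For the spectral density $\wt E'$ of $\wt L^{1/2}$ this means
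\[
\big\|\one_R\,\partial_\xi^j\wt E'(\xi)\one_R\big\|\lesssim R^{j+1}\qquad\text{for }h\xi\in I_\lambda,\ j\in\N .
\]
Now use \eqref{stone} for $\wt L$, with both radii in \eqref{F} equal to $R/C_1$. Its right hand side is $\int\Psi_1(\xi)Z(\xi)\,d\xi$, where $Z=\int\wt E'(\xi)(w^{-1}\wh F_1)\,\wh F_2\,dx$. By Plancherel's theorem, $\int\|\partial_\xi^i\wh F_j\|^2d\xi\lesssim R^{2i-1}$. Hence $\int_{I_\lambda/h}|Z^{(j)}|\,d\xi\lesssim R^j$. Integrating by parts $M$ times proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{dy}}

We have $R/T\lesssim((R_1+R_2)/T)^\varepsilon$, so Lemma \ref{mou} gives the first term of the proposition. It remains to bound the difference between the expressions \eqref{stone} for $L$ and $\wt L$. Since $\overline{\Psi}_1$ has the same form as $\Psi_1$, we may drop the imaginary part.

Use a partition of unity by intervals of length $\eta_0/(10W)$. On each interval which meets $\supp\Psi_1$, linearize the phase at a point of that support. This writes $h\xi\Psi_1(\xi)$ as a sum of $\CO(W/h)$ terms
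\[
e^{-iT'\xi}\Phi_1(\xi)\Phi_2(\xi),\qquad|T'|\asymp T,\qquad|\Phi_j^{(i)}|\lesssim W^i,
\]
where $\Phi_1,\Phi_2$ are supported in the doubled interval. The derivative bounds hold because $T\le W^2$ or $\phi$ is affine. By the resolvent identity, each term contributes a constant times $h^{-1}{\mathcal I}$, where
\[
{\mathcal I}=\{V_G\partial v_1,\partial v_2\}+\{V_w\dot v_1,\dot v_2\},\qquad v_1=Q(z)^{-1}\Phi_1(i\partial_t)F_1,\quad v_2=\wt Q(z)^{-1}\Phi_2(i\partial_t)F_2 .
\]
The pairing and the weights are now taken at time $T'$.

Put $y(t)=\<(|t|-R_j)_+/W\>$. Then $\|\Phi_j(i\partial_t)F_j(t)\|\lesssim(W+R_j)^{-1}y(t)^{-M}$ for all $M$. For $|x|\le CR_j$ we have $\tau\lesssim y\,(W+R_j)/W$. We also have $r_W/\wt\tau\lesssim y$ there: indeed $\wt\tau\gtrsim\<T/W\>$ if $|t|\le|T'|/2$, and $y\gtrsim\<T/W\>$ otherwise. It follows that
\[
\CN(\Phi_j(i\partial_t)F_j)\lesssim W^{-1/2}R_j^{1/2+8\nu}.
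\]
By Lemma \ref{bg} and \eqref{ul}, Proposition \ref{bil} applies and gives
\begin{equation}\label{Pi}
\big\{(p\wt p)^\nu|Dv_1|+r^{\nu^2}|\nabla^+v_1|,|Dv_2|\big\}+\big\{r^{\nu^2}|Dv_1|,|\nabla^+v_2|\big\}\lesssim\Pi:=(R_1R_2)^{3/4}.
\end{equation}
This remains true if each $v_j$ is multiplied by a fixed integer power of $hz$.

Call a coefficient $e$ \emph{of type $j$} if it is a finite sum of terms $q\,h^j\partial^jV$ with $|q|+r|\partial q|\lesssim1$. Call a quantity \emph{negligible} if it is $\CO(\Pi\lambda_-^\rho h^k\ell^kR^{-\sigma-\nu^2})$. Write $\nabla v_j=\nabla^+v_j-\dot v_jn$. By \eqref{V} and \eqref{Pi}, ${\mathcal I}$ equals $h^{-2}\{e\,hzv_1,hzv_2\}$ with $e$ of type $0$, up to a negligible error.

An integration by parts in $x$ gives
\[
2\{e\dot v,v'\}=\{e(\dot v+nv),v'\}+\{ev,\dot v'+nv'\}+\{\dive(en)v,v'\},
\]
where $nv$ is the derivative of $v$ along $n$. Apply this with $v,v'$ equal to powers of $hz$ times $v_1,v_2$. Recall that $h\dot v=-ihzv$ and $|\dot v+nv|\le|\nabla^+v|$. If $e$ is of type $j<k$, we find, up to a negligible error,
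\[
h^{-2}\{e\,hzv,v'\}=\tfrac i2\,h^{-2}\{h\dive(en)v,v'\}.
\]
The terms in which the derivative falls on $q$ or $n$ gain a factor $r^{-1}$ and are negligible. The others are of type $j+1$.

After $k$ steps the coefficient is $\CO(\lambda_-^\rho h^kr^{-\sigma})$ and is supported in $\{|x|\ge R\}$. Where $S\ge|T'|/4$, we have $r^{-\sigma}\lesssim T^{-\sigma}$. On the rest of the support, $\tau+\wt\tau\gtrsim T/W$, so $p\wt p\gtrsim R/W$. Thus \eqref{Pi} gives
\[
|{\mathcal I}|\lesssim\Pi\lambda_-^\rho h^k\big(T^{-\sigma}+R^{-\sigma}(R/W)^{-\nu}+\ell^kR^{-\sigma-\nu^2}\big)\lesssim\Pi\lambda_-^\rho h^kT^{-\sigma},
\]
provided $\varepsilon(k+\sigma+1)\le\nu^2(1-\theta)$. The sum of all the terms is $\CO(\Pi\lambda_-^\rho h^{k-2}WT^{-\sigma})$, uniformly in $\eta$. Since $h^{k-2}\lesssim1$ and $WT^{-\sigma}=T^{-\beta}$, the proposition follows.\qed

\section{Low and high frequency estimates}\label{s3}

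Let $\varphi_0\in C_0^\infty(]1/2,2[)$ satisfy $\sum_{\lambda\text{ dyadic}}\varphi_0(\xi/\lambda)=1$ for $\xi>0$. Let $\psi$ be a real even Schwartz function with $\psi(0)=0$, $\psi\ne0$ on $[1/2,2]$, and $\wh\psi$ compactly supported. Given $u$ with $\|u\|=1$, write
\[
\<x\>^{-s}u=\sum_{R\ge1\text{ dyadic}}R^{-s}u_R,\qquad\supp u_R\subset\{|x|\le R\},\qquad\sum_R\|u_R\|^2\lesssim1,
\]
and put $u_{R,\lambda}=\psi(\sqrt L/\lambda)u_R$. Do the same for a second unit vector $v$. By finite speed of propagation, $u_{R,\lambda}$ is supported in $\{|x|\le R+C/\lambda\}$. By the spectral theorem,
\[
e_\lambda^2:=\sum_R\big(\|u_{R,\lambda}\|^2+\|v_{R,\lambda}\|^2\big)\qquad\text{satisfies}\qquad\sum_\lambda e_\lambda^2\lesssim1 .
\]

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Here $\lambda\lesssim1$. Following \cite{BB}, we use Nash's estimate $\|e^{-tL}\|_{L^1\to L^2}\lesssim t^{-d/4}$, which needs only \eqref{H1}, see \cite{Na}. Writing $(1+L/\lambda^2)^{-d}$ as a Laplace transform, we get $\|\psi(\sqrt L/\lambda)\|_{L^1\to L^2}\lesssim\lambda^{d/2}$. Hence $\|u_{R,\lambda}\|\lesssim\min(1,\lambda R)^{d/2}\|u_R\|$. Since $s\ge d/2>3/4$, the Cauchy--Schwarz inequality gives
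\begin{equation}\label{al}
\sum_RR^{-s}\<\lambda R\>^{3/4}\|u_{R,\lambda}\|\lesssim a_\lambda:=\lambda^{d/2}\CL_s(2+1/\lambda)^{1/2}.
\end{equation}

Let $U_\lambda=(\sqrt L/\lambda)^{-\gamma}e^{itf(L)}\chi(L)\varphi_0(\sqrt L/\lambda)$ and $T=\lambda^{2\alpha}t$. If $T\ge1$, apply Proposition \ref{dy} with $\Sigma=\supp\chi$ and
\[
\phi(\xi)=h\lambda^{-2\alpha}f(\lambda^2\xi^2),\qquad\varphi(\xi)=\xi^{-\gamma}\chi(\lambda^2\xi^2)\varphi_0(\xi)\psi(\xi)^{-2}.
\]
Combined with the trivial bound, this shows for all $T$ that $|(U_\lambda u_R,v_{R'})|$ is bounded by a constant times $\|u_{R,\lambda}\|\|v_{R',\lambda}\|$ times
\[
\<T\>^{-M}+\lambda^\rho\<T\>^{-\beta}\<\lambda R\>^{3/4}\<\lambda R'\>^{3/4}+\one_{T\ge1}\big(\min(1,\lambda R/T)^M+\min(1,\lambda R'/T)^M\big).
\]
For $M>s$ we have $\sum_RR^{-s}\min(1,\lambda R/T)^M\lesssim(\lambda/T)^s$. Using \eqref{al}, the matrix element to be estimated is thus bounded by a constant times
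\[
\sum_{\lambda\lesssim1}\lambda^{-\gamma}a_\lambda^2\<T\>^{-M}+\sum_{\lambda\lesssim1}\lambda^{\rho-\gamma}a_\lambda^2\<T\>^{-\beta}+\sum_{t^{-1/2\alpha}\le\lambda\lesssim1}\lambda^{-\gamma}a_\lambda(\lambda/T)^se_\lambda .
\]
Put $\mu=(d-\gamma)/2\alpha$. The first sum is $\CO(t^{-\mu}\CL_s(t))$. In the second, use $\<T\>^{-\beta}\le T^{-\min(\mu,\beta)}$. The factor $\lambda^\rho$ then makes the sum $\CO(t^{-\min(\mu,\beta)})$. The third is bounded by a constant times
\[
t^{-s}\CL_s(t)^{1/2}\Big(\sum_{t^{-1/2\alpha}\le\lambda\lesssim1}\lambda^{2q}\Big)^{1/2},\qquad\text{where}\quad s+\frac q{2\alpha}=\mu+\frac{s-d/2}{2\alpha}.
\]
If $q>0$, the series $\sum\lambda^{2q}\CL_s(2+1/\lambda)$ converges, so the third sum is in fact $\CO(t^{-s})$. If $q\le0$, it is $\CO\big(t^{-\mu-(s-d/2)/2\alpha}(\CL_s(t)\ln t)^{1/2}\big)=\CO(t^{-\mu}\CL_s(t))$. This proves Theorem \ref{t2}.

For \eqref{w1} and \eqref{w2}, take $\alpha=1/2$, and $\gamma=1$ and $0$ respectively. We use $\theta=0$, except for \eqref{w1} with $d=2$, where we use $\theta=1/2$. For \eqref{s1} and \eqref{s2}, take $\gamma=0$, $\theta=1/2$, and $\alpha=1$ and $2$ respectively. In each case \eqref{theta} holds and $\min(s,\beta)\ge\mu$. This proves Theorem \ref{t1}.\qed

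\subsection{Proof of Theorems \ref{t3} and \ref{t4}}

Here $\lambda\ge1$. Let
\[
U_\lambda=(L/\lambda^2)^{\mu'}e^{itf(L)}(1-\chi)(L)\varphi_0(\sqrt L/\lambda),\qquad T=\lambda^{2\alpha-1}t .
\]
Apply Proposition \ref{dy} with $\Sigma=[x_0,+\infty[$ and $\phi(\xi)=\lambda^{-2\alpha}f(\lambda^2\xi^2)$. We obtain
\[
|(U_\lambda u_R,v_{R'})|\lesssim\Big(\min\Big(1,\frac{R+R'}T\Big)^M+\<T\>^{-\beta}(RR')^{3/4}\Big)e_\lambda^2 .
\]
Multiplying by $(RR')^{-s}$ and summing over $R,R'$ gives $\CO(\<T\>^{-\min(s,\beta)}e_\lambda^2)$. Since $\lambda^{2\mu'}T^{-\mu}\le t^{-\mu}$, summation over $\lambda$ proves Theorem \ref{t4}.

All the functions $f$ of Theorem \ref{t1} satisfy \eqref{f} at infinity with some $\alpha\ge1/2$. Theorem \ref{t3} therefore follows from Theorem \ref{t1} and from Theorem \ref{t4} with $\mu'=0$ or $-1/2$.\qed

\section{Lower bounds}\label{s4}

We prove Theorem \ref{t5}. Put $\phi(\xi)=f(\xi^2)$. We may assume $\phi'(\sqrt E)>0$. Let $u\in C_0^\infty(\R^d)$ be real and radial, with Fourier transform nonzero on the sphere of radius $\sqrt E$. Let $0\le\varphi\in C_0^\infty$ be nonzero and supported close to $\sqrt E$. We take $G=I_d$ and $w=1+q$, where $q$ is radial, vanishes on $\supp u$, and satisfies $|q|\le\delta r^{-\sigma}$ with $\delta$ small. Put
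\[
Y_q(t)=\big(\sin(t\phi(\sqrt L))\varphi(\sqrt L)u,u\big).
\]
Smooth compactly supported functions of $L$ are bounded on the spaces $\<x\>^{-s}L^2$. So it suffices to find $q$ with $\limsup t^{\beta_0}|Y_q(t)|>0$. For the same reason, the conclusion is unaffected by a factor $P^{-1/2}$ or by the removal of $\chi(P)$.

Fix $1/2<a<\sigma/2$. The free outgoing resolvent ${\mathcal R}_0(\xi)$ is bounded from $r^{-a}L^2$ to $r^aL^2$, uniformly on $\supp\varphi$, see \cite{AH}. Thus ${\mathcal R}_q=Q(\xi+i0)^{-1}$ is given by the Neumann series for $(1-\xi^2{\mathcal R}_0q)^{-1}{\mathcal R}_0$, and
\[
Y_q(t)=\frac2\pi\int\xi\varphi(\xi)\sin(t\phi(\xi))\im({\mathcal R}_q(\xi)u,u)\,d\xi .
\]
In particular, uniformly in $t$,
\begin{equation}\label{cont}
|Y_q(t)-Y_{q'}(t)|\lesssim\|r^{2a}(q-q')\|_\infty .
\end{equation}
If $q$ has compact support, then
\[
{\mathcal R}_qu={\mathcal R}_0(u+\xi^2q{\mathcal R}_qu)=|x|^{-\frac{d-1}2}e^{i\xi|x|}\big(A_q(\xi)+\CO_q(|x|^{-1})\big).
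\]
Here $A_q$ is a nonzero multiple of the Fourier transform of the radial function $u+\xi^2q{\mathcal R}_qu$ at radius $\xi$. By the trace theorem, $A_q=A_0+\CO(\delta)$, and $A_0\ne0$ on $\supp\varphi$.

For $y\in\R$, define
\[
V_t(y)=t^{-\beta_0}\re\int e^{it\phi(\xi)-2i\xi y}\varphi(\xi)\overline{A_0(\xi)}^2\,d\xi .
\]
Then $|V_t^{(j)}|\le C_jt^{-\sigma}$ for all $j$. This is clear for the wave equation, and follows from van der Corput's lemma in the other case. By non-stationary phase, we may cut $V_t$ off to a region $y\asymp t$ with an error $\CO(t^{-\infty})$, and we do so. In both cases $t^{-1}\|V_t\|_{L^1(\R)}=o(t^{-\beta_0})$. By Fourier inversion, for $\xi\in\supp\varphi$,
\[
\int V_t(y)e^{2i\xi y}dy=\tfrac\pi2\,t^{-\beta_0}e^{it\phi(\xi)}\varphi\overline{A_0}^2+\CO(t^{-\infty}).
\]
Regard $V_t$ as a function of $|x|$. The derivative of $({\mathcal R}_{q+\varepsilon V_t}u,u)$ at $\varepsilon=0$ is $\xi^2\int V_t({\mathcal R}_qu)^2dx$. For fixed compactly supported $q$, the Riemann--Lebesgue lemma now gives, as $t\to\infty$,
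\[
t^{\beta_0}\partial_\varepsilon Y_{q+\varepsilon V_t}(t)\big|_{\varepsilon=0}\longrightarrow\frac{|{\mathbb S}^{d-1}|}2\int\xi^3\varphi^2\re\big(A_q^2\overline{A_0}^2\big)d\xi\ge c_1>0,
\]
with $c_1$ independent of $q$.

Let $\varepsilon_0\ll\delta$, and fix $M$ with $M(\sigma-2a)>\beta_0$. By the Neumann series in $V_t$, the function $\varepsilon\mapsto Y_{q+\varepsilon V_t}(t)$ equals, on $[-\varepsilon_0,\varepsilon_0]$, its Taylor polynomial of degree $M$ up to $o(t^{-\beta_0})$. All norms on polynomials of degree $M$ are equivalent. Hence, for all large $t$, there is $|\varepsilon|\le\varepsilon_0$ with
\[
|Y_{q+\varepsilon V_t}(t)|\ge c_2t^{-\beta_0},
\]
where $c_2>0$ is independent of $q$.

Start from $q=0$ and iterate. We obtain $q=\sum_j\varepsilon_jV_{t_j}$ with disjoint supports. If $t_j$ increases fast enough, \eqref{cont} gives $|Y_q(t_j)|\ge c_2t_j^{-\beta_0}/2$ for all $j$. All derivatives of $q$ are $\CO(\varepsilon_0r^{-\sigma})$, so \eqref{H2} holds. It also holds with $(k,\rho)$ replaced by $(1,\sigma-1)$, so there are no eigenvalues. Finally $|x\cdot\partial w|<w$, so $x\cdot\xi$ is an escape function for $|\xi|^2/w$ and $P$ is non-trapping.\qed

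\section{Radiation type estimates}\label{s5}

In this section $(G,w)$ is admissible and $Q_0=-\Delta_g-z^2$. A weight $m>0$ is \emph{temperate} if $m(y)\le C\<y-y'\>^Cm(y')$. All the weights below are temperate, uniformly in the parameters.

\subsection{Proof of Proposition \ref{plap}}

The following lemma allows us to use multipliers although $G$ and $w$ are rough.

\begin{lemma}\label{reg}
If $u\in H^1$ and $Q(z)u=F+h\dive F'$, then $u=u_0+u_1$ with $u_0\in H^3$ and, for every temperate $m$,
\begin{equation}\label{rg}
\|mQ_0u_0\|+\|mDu_1\|\lesssim\|m(F,F')\|+\|mr^{-1-\kappa}Du\| .
\end{equation}
More precisely, $(Q_0u_0,Du_1)$ is the image of $(F,F',r^{-1-\kappa}Du)$ under a linear map which is bounded on all these weighted spaces, and hence on $\CB$ by interpolation.
\end{lemma}

\begin{proof}
Let $\chi_1$ be smooth, equal to $0$ on a large fixed ball and to $1$ near infinity. By admissibility and \eqref{B1}, $Q_0(\chi_1u)=F_1+h\dive F_1'$, where $(F_1,F_1')$ is a linear combination, with bounded coefficients, of $F$, $F'$ and $r^{-1-\kappa}Du$. Put
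\[
v=(h^{-2}-\Delta_g)^{-1}(F_1+h\dive F_1'),\qquad u_0=\chi_1u-v .
\]
The form of $h^{-2}-\Delta_g$ remains coercive after conjugation by $e^{c|x-x_0|}$ for small $c$. So the map $(F_1,F_1')\mapsto h^{-1}Dv$ is bounded and decays exponentially between unit cubes. It is therefore bounded for every temperate weight. It remains to note that $Q_0u_0=(h^{-2}+z^2)v$ and $u_1=(1-\chi_1)u+v$.
\end{proof}

For $R\ge1$, put $y=(R^2+|x|^2)^{1/2}$. Multiply $Q_0u_0$ by the conjugate of the Morawetz multiplier
\[
\partial y\cdot\partial u_0+\tfrac12(\Delta y-R^2y^{-3})u_0,
\]
integrate, and take the real part. The Hessian of $y$ is at least $R^2y^{-3}$. So the main terms are at least $\frac12\int R^2y^{-3}(|\partial u_0|^2+\re z^2|u_0|^2)$. Estimating the other terms with \eqref{B1}, we get
\begin{equation}\label{v0}
\frac{\|\one_RDu_0\|^2}R\lesssim\eta\|Du_0\|^2+\int\frac r{r+R}|Q_0u_0||Du_0|+\int\Big(\frac{\delta r^{-\kappa}}{r+R}+\frac1{(r+R)^2}\Big)|Du_0|^2 .
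\end{equation}
This holds for any $u_0\in H^2$. If we take the supremum over $R\ge R_*$ with $R_*$ large, the last integral is absorbed, since $\delta$ is small. With \eqref{eta}, this gives $\|Du_0\|_{\CB^*}\lesssim\|Q_0u_0\|_{\CB}$. Sources in divergence form are handled by subtracting $v$ as in Lemma \ref{reg}. Thus
\begin{equation}\label{l0}
Q_0\text{ satisfies \eqref{lap} for all }h\xi\in[1/8,8].
\end{equation}

For a general admissible pair, combine \eqref{v0} with \eqref{eta} and Lemma \ref{reg}. Put $m^2=r^{-\kappa}/(r+R)$. The part of $Q_0u_0$ coming from $(F,F')$ is estimated in $\CB$. The other part is estimated with the weight $mr^{1+\kappa}$. Using also Caccioppoli's inequality $\|mDu\|\lesssim\|mu/h\|+\|m(F,F')\|$, we obtain
\begin{equation}\label{v1}
\frac{\|\one_RDu\|^2}R\lesssim\|(F,F')\|_{\CB}\big(\|(F,F')\|_{\CB}+\|Du\|_{\CB^*}\big)+\int\frac{r^{-\kappa}}{r+R}\Big|\frac uh\Big|^2dx .
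\end{equation}

Suppose that the proposition fails. Along a subsequence, there are solutions $u_j$ with $\|Du_j\|_{\CB^*}=1$ and $\|(F_j,F_j')\|_{\CB}\to0$. We may assume that $|u_j/h_j|^2dx$ converges vaguely to a measure $\mathfrak m$. The $\CB^*$ bound controls the tails of the last integral in \eqref{v1}. Taking the supremum over $R$ thus shows that $\mathfrak m\ne0$. Letting $j\to\infty$ with $R$ fixed gives
\[
\mathfrak m(|x|<R)\lesssim R\int\frac{r^{-\kappa}}{r+R}\,d\mathfrak m .
\]
This improves any bound $\mathfrak m(|x|<R)\lesssim R^q$ with $0<q\le1$ to $R^{\max(q-\kappa/2,0)}$. Starting from $q=1$, we conclude that $\mathfrak m$ is finite.

In case $a)$, a subsequence of $u_j/h$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit $u$ solves the limiting equation, and $\mathfrak m=|u|^2dx$. By Caccioppoli's inequality $u\in H^1$, so $u$ is an eigenfunction. This is a contradiction.

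In case $b)$ we argue as in \cite{Bu2}. Since $h_j\partial(u_j/h_j)$ is bounded in $L^2_{\rm loc}$, $\mathfrak m$ is the projection of a semiclassical measure of $u_j/h_j$. On compact sets, $h_j^2Q(z_j)(u_j/h_j)$ is $o(h_j)$ in the semiclassical space $H^{-1}$, and $\im(h_jz_j)^2=o(h_j)$. The measure is therefore carried by the zero set of $G\xi\cdot\xi-\xi_*^2w$ and is invariant under the Hamiltonian flow of this function. For this standard fact $C^2$ coefficients suffice, see \cite{Bu1}: smoothing them at the scale $h_j^{2/3}$ changes them by $o(h_j)$, and the Hamiltonian field is $C^1$. All trajectories tend to infinity, so a finite invariant measure is zero. This is again a contradiction.\qed

\subsection{Outgoing waves}

From now on, $\|\cdot\|$ is the norm of $L^2(\R^{1+d})$. We assume \eqref{lap} on $J$, we let $F$ be a source with $\wh F$ supported in $I/h$, and we put $u=Q(z)^{-1}F$. Fix $\varphi_1\in C_0^\infty(J)$ equal to $1$ on $I$.

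For fixed $\eta>0$, $u$ is smooth in $t$ and decays rapidly in $(t,x)$. So the norms below are finite and the integrations by parts are justified. On functions with time spectrum in $I/h$, the operators $(hz)^{\pm1}$ are convolutions in $t$ with Schwartz kernels at the scale $h$. They are bounded for every temperate weight $m(t,x)$. In particular $\|m\dot u\|\asymp\|mu/h\|$, and \eqref{rg} holds for such weights.

Let $\nabla'u=\nabla u-(nu)n$ be the tangential gradient, and put
\[
\Delta'=\dive_g\nabla',\qquad N=n+\frac{d-1}{2\max(S,1)},\qquad\Lambda^\pm=\partial_t+\eta\pm N .
\]
The following identities are used for $S$ large. They involve the Riemannian volume, which is equivalent to $dx$. We have $\Delta_g=n^2+(\dive_gn)n+\Delta'$, and $\dive_gn=(d-1)/S+\CO(r^{-1-\kappa})$ by \eqref{B3}. Hence, for $\omega=\omega(t,S)\ge0$ vanishing for small $S$,
\begin{gather}
Q_0u=\Lambda^-\Lambda^+u-\Delta'u+\CO(r^{-1-\kappa}|Du|),\label{I1}\\
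\int\omega(Nu\,v+u\,Nv)=-\int\big(n\omega+\CO(r^{-1-\kappa}\omega)\big)uv .\label{I2}
\end{gather}
The symmetry of the Hessians of $u$ and $v$ shows that
\[
\nabla'(nu)\cdot\nabla'v+\nabla'u\cdot\nabla'(nv)-n(\nabla'u\cdot\nabla'v)
\]
equals $\nabla'u\cdot\nabla_{\nabla'v}n+(\nabla'u\cdot\nabla_nn)\,nv$ plus the same expression with $u$ and $v$ exchanged. By \eqref{B3},
\begin{equation}\label{I3}
\int\omega(\nabla'Nu\cdot\nabla'v+\nabla'u\cdot\nabla'Nv)=\int\Big(\frac{2\omega}S-n\omega\Big)\nabla'u\cdot\nabla'v+\int\omega\,{\mathcal E}(u,v),
\end{equation}
where
\[
|{\mathcal E}(u,v)|\lesssim r^{-1-\kappa}|\nabla'u||\nabla'v|+W^{1/2}r^{-3/2-\kappa}\big(|\nabla u||\nabla'v|+|\nabla'u||\nabla v|\big).
\]

\begin{lemma}\label{out}
Let $0<\mu\le\kappa/50$, $a=1/2+\mu$ and $a'>1/2$. Then
\[
\|\tau^ar^{-a}Du\|+W^{-1/2}\Big(\|\tau^ar_W^{-a'}Du\|+\|(r+\tau)^{3\mu}\nabla^+u\|+\|\tau^a\wt\tau^{-a'}\nabla^-u\|\Big)\lesssim\|\tau^ar^{1/2+3\mu}F\| .
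\]
\end{lemma}

\begin{proof}
$\bullet$ \emph{Derivatives tangent to the outgoing cones.} Put
\begin{gather*}
X(u)=W^{-1/2}\big\|(r+\tau)^{3\mu}(\Lambda^+u,\nabla'u)\big\|+W^{-1}\big\|r^{1/2}\tau^{-a}(r+\tau)^{3\mu}\Lambda^+u\big\|,\\
m=(r+\tau)^{3\mu}\min(r,r^{1/2}\tau^a).
\end{gather*}
Let $u=u_0+u_1$ be as in Lemma \ref{reg}, and put $F_0=\Lambda^-\Lambda^+u_0-\Delta'u_0$ for $S$ large and $F_0=0$ elsewhere. By \eqref{I1}, $F_0$ obeys the same bounds \eqref{rg} as $Q_0u_0$. Take
\[
\omega=\chi_1(S)\,S\,(S+\tau)^{6\mu}\,\zeta\Big(\frac{t-S}W\Big),\qquad\zeta(y)=1+\int_y^\infty\<y'\>^{-2a}dy',
\]
where $\chi_1\ge0$ vanishes on a large fixed interval and equals $1$ near infinity. By \eqref{I2} and \eqref{I3},
\begin{align*}
2\re\iint\omega F_0\overline{\Lambda^+u_0}={}&\iint\big(2\eta\omega+(n-\partial_t)\omega+\CO(r^{-1-\kappa}\omega)\big)|\Lambda^+u_0|^2\\
&+\iint\Big(2\eta\omega+\frac{2\omega}S-(n+\partial_t)\omega\Big)|\nabla'u_0|^2+\iint\omega\,{\mathcal E}(u_0,\bar u_0).
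\end{align*}
By \eqref{B2}, $(n+\partial_t)(t-S)/W=\CO(r^{-1-\kappa})$. So, where $\chi_1=1$ and for some $c>0$,
\[
(n-\partial_t)\omega\ge\Big(\frac1{2S}+\frac c{W\tau^{2a}}\Big)\omega,\qquad\frac{2\omega}S-(n+\partial_t)\omega\ge\frac\omega{2S}.
\]
These terms control $WX(u_0)^2$ outside a fixed ball, and absorb the errors with coefficient $r^{-1-\kappa}\omega$. The left hand side of the identity is $\CO(W\|mF_0\|X(u_0))$. Since $m\ge r^{1/2}(r+\tau)^{3\mu}$, the rest of ${\mathcal E}$ contributes $\CO(W\|mr^{-1-\kappa}Du_0\|X(u_0))$. The fixed ball contributes $\CO(\|mr^{-1-\kappa}Du_0\|^2)$. Moreover $X(u_1)\lesssim\|mDu_1\|$. By \eqref{rg}, we conclude that
\[
X(u)\lesssim\|mF\|+\|mr^{-1-\kappa}Du\| .
\]
Considering $\tau\le r$ and $\tau\ge r$ separately, we see that $m\lesssim r^{1/2+3\mu}\tau^a$ and $mr^{-1-\kappa}\lesssim r^{-a}\tau^{1/2}$. Since $|\nabla^+u|\lesssim|\Lambda^+u|+|\nabla'u|+|u|/r$, we obtain
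\begin{equation}\label{X}
X(u)+W^{-1/2}\|(r+\tau)^{3\mu}\nabla^+u\|\lesssim\|\tau^ar^{1/2+3\mu}F\|+\|\tau^{1/2}r^{-a}Du\| .
\end{equation}

$\bullet$ \emph{Local energy.} Suppose that $v$ has time spectrum in $J/h$ and $Qv=F_1+h\dive F_1'$. Then \eqref{lap} and Plancherel's theorem give
\begin{equation}\label{pl}
\|r^{-a}Dv\|+W^{-1/2}\|r_W^{-a'}Dv\|\lesssim\|r^a(F_1,F_1')\| .
\end{equation}
Write $\tau^a=q(t-S)$, so that $|q'|\lesssim W^{-1}\tau^{a-1}$ and $|q''|\lesssim W^{-2}$. We have
\[
Q(qu)=qF+2wq'\dot u+wq''u+q'G\partial S\cdot\partial u+\dive(q'u\,G\partial S).
\]
Put $w_1=\chi_1(S)w_0$. Then $w=w_1+\CO(r^{-1-\kappa})$ and $G\partial S=w_1n+\CO(Wr^{-1-\kappa})$. Expand $\dive(q'uw_1n)$. By \eqref{B2}, the terms containing $q''$ cancel up to $\CO(r^{-1-\kappa}|u|)$. Thus
\[
Q(qu)=qF+2w_1q'\Lambda^+u+F_2+h\dive F_2',\qquad|(F_2,F_2')|\lesssim r^{-1-\kappa}(|Du|+|\dot u|).
\]
Since $r^a\tau^{a-1}\le r^{1/2}\tau^{-a}(r+\tau)^{3\mu}$, we have $\|r^aq'\Lambda^+u\|\lesssim X(u)$.

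Apply \eqref{pl} to $v=\varphi_1(ih\partial_t)(qu)$ and to $u$. As $q$ is Lipschitz, $qDu-Dv$ is bounded in $L^2(dt)$ by a constant times $Du$, for each $x$. We get
\[
\|\tau^ar^{-a}Du\|+W^{-1/2}\|\tau^ar_W^{-a'}Du\|\lesssim\|\tau^ar^aF\|+X(u).
\]
Now insert \eqref{X} and use $\tau^{1/2}\le\varepsilon\tau^a+C_\varepsilon$ together with \eqref{pl} for $u$. This bounds the first three terms of the lemma.

$\bullet$ \emph{Flux through the incoming cones.} Let $\omega=\omega_1(t-S)\omega_2(t+S)$, where $\omega_1(t-S)=\tau^{2a}$ and $\omega_2(y)=\int_{(y-T)/W}^\infty\<y'\>^{-2a'}dy'$. Put
\[
e=\tfrac12\big(w|\dot u|^2+G\partial u\cdot\partial\bar u\big),\qquad e^\pm=e\pm\re\big(G\partial u\cdot\partial S\,\overline{\dot u}\big).
\]
Multiplying the equation by $\omega\overline{\dot u}$ and integrating with respect to $dt\,dx$ gives
\[
\re\iint\omega F\overline{\dot u}=\iint\big(2\eta\omega e-\omega_1'\omega_2e^+-\omega_1\omega_2'e^-\big).
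\]
Here $e^\pm=\frac12w_0|\nabla^\pm u|^2+\CO(Wr^{-1-\kappa}e)$, $|\omega_1'|\lesssim W^{-1}\tau^{2\mu}$ and $-\omega_2'=W^{-1}\wt\tau^{-2a'}$. Therefore
\[
W^{-1}\|\tau^a\wt\tau^{-a'}\nabla^-u\|^2\lesssim W^{-1}\|\tau^\mu\nabla^+u\|^2+\|\tau^ar^aF\|^2+\|\tau^ar^{-a}Du\|^2,
\]
and the right hand side has already been bounded.
\end{proof}

\subsection{Reflected waves and proof of Proposition \ref{bil}}

Set $a=1/2+\nu$ and $\CN=\CN(F)$. Lemma \ref{out} with $\mu=2\nu$ and $a'=1/2+\nu$ gives
\begin{equation}\label{ub}
\begin{gathered}
\|\tau^{a+\nu}r^{-a-\nu}Du\|\lesssim\CN,\\
\|\tau^{a+\nu}r_W^{-a}Du\|+\|r^{6\nu}(\nabla^+u,\Lambda^+u)\|+\|\tau^{a+\nu}\wt\tau^{-a}\nabla^-u\|\lesssim W^{1/2}\CN .
\end{gathered}
\end{equation}
Since $|\nabla u|+|\dot u|\lesssim|\nabla^-u|+|\Lambda^+u|+|u|/r$, it follows that
\begin{equation}\label{pe}
\|p^q\wt\tau^{-a}Du\|\lesssim W^{1/2}\CN+\|r_W^q\wt\tau^{-a}\Lambda^+u\|\qquad\text{for }q=a\text{ and }q=a+\nu .
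\end{equation}
The last term measures how much of $u$ concentrates on an incoming cone. We bound it by duality.

\begin{lemma}\label{in}
We have $\|r_W^{a+\nu}\wt\tau^{-a}\Lambda^+u\|\lesssim W^{1/2}\CN$.
\end{lemma}

\begin{proof}
For dyadic $R\ge CW$, let $\Omega_R=\{R\le S<2R,\ |T-t-S|<R/4\}$. Outside the union of these sets we have $\wt\tau\gtrsim r_W$, and the estimate follows from \eqref{ub}.

Let $u_0,u_1,F_0$ be as in the previous proof, and put $m=r^{1+6\nu}p^a\wt\tau^{-a}$. Since $r\le Wr_W$, we have $\|mF\|\lesssim W^{1/2}\CN$. So \eqref{rg}, \eqref{ub} and \eqref{pe} give
\begin{gather}
\|mF_0\|+\|mDu_1\|\lesssim Z:=W^{1/2}\CN+\|r_W^a\wt\tau^{-a}\Lambda^+u\|,\label{Z}\\
\|r^{-a-\nu}Du_0\|+W^{-1/2}\|r^{6\nu}(\Lambda^+u_0,\nabla'u_0)\|\lesssim\CN .\label{u0}
\end{gather}

Let $F_*\in C_0^\infty(\{R<S<2R,\ |t-S|<R/4\})$ satisfy $\|\tau^aF_*\|=R^{-1/2-3\nu}$, and put
\[
v=Q_0^{-1}\varphi_1(ih\partial_t)F_* .
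\]
Up to the Riemannian density, $Q_0$ is the operator of an admissible pair. By \eqref{l0}, Lemma \ref{out} applies to it with $\mu=\nu$ and $a'=a$. Since $|\Lambda^-v|\lesssim|\nabla^-v|+|v|/r$, we obtain
\begin{equation}\label{vb}
\|r^{-a}Dv\|+W^{-1/2}\big(\|\tau^ar_W^{-a}Dv\|+\|\nabla'v\|+\|\tau^a\wt p^{-a}\Lambda^-v\|\big)\lesssim1 .
\end{equation}
We claim that also
\begin{equation}\label{cau}
\|\Lambda^-v\|_{L^2(S\le R/4)}\lesssim W^{1/2}.
\end{equation}
For $t\ge R/2$ and $S\le R/4$ we have $\tau\gtrsim r_W$, so \eqref{vb} applies. For $t\le R/2$ we use causality:
\[
v(t)=\int_{-\infty}^te^{-\eta(t-t')}\frac{\sin((t-t')\sqrt{-\Delta_g})}{\sqrt{-\Delta_g}}\big(\varphi_1(ih\partial_t)F_*\big)(t')\,dt' .
\]
As $F_*$ is supported in $\{t\ge3R/4\}$, the source has $L^2(\R^d)$ norm $\CO((R-t')^{-\infty})$ for $t'\le R/2$. Hence $\|\Lambda^-v(t)\|_{L^2(\R^d)}\lesssim(R-t)^{-2}$ for $t\le R/2$, and \eqref{cau} follows.

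Let $\omega=\omega_0(S/R)$, with $0\le\omega\le1$, vanish for $S\le R/8$ and equal $1$ for $S\ge R/4$. In the rest of this proof the pairing uses the Riemannian volume. Since $\varphi_1(ih\partial_t)$ is symmetric for it,
\[
\{\Lambda^+u_0,F_*\}=\{\omega\Lambda^+u_0,Q_0v\}.
\]
Expand $Q_0v$ by \eqref{I1}, noting that $\Lambda^+$ and $\Lambda^-$ commute. Move $\Lambda^+$ to the left by \eqref{I2}, where it becomes $\Lambda^-$. Then substitute $\Lambda^-\Lambda^+u_0=F_0+\Delta'u_0$ and integrate both $\Delta'$ by parts. The terms containing $\partial_t+\eta$ cancel, and we find
\begin{align*}
\{\Lambda^+u_0,F_*\}={}&\{\omega F_0,\Lambda^-v\}-\{(n\omega)\Lambda^+u_0,\Lambda^-v\}+\big(\{\omega\nabla'Nu_0,\nabla'v\}+\{\omega\nabla'u_0,\nabla'Nv\}\big)\\
&+\CO\big(\{\omega r^{-1-\kappa}|\Lambda^+u_0|,|Dv|+|\dot v|\}\big).
\end{align*}
The reflection $t\mapsto T-t$ exchanges $(\tau,p)$ and $(\wt\tau,\wt p)$. Each of the four terms is $\CO(R^{-1-6\nu}W^{1/2}Z)$, for the following reasons.
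\begin{itemize}
\item For the first, use \eqref{Z} and the last term of \eqref{vb}.
\item For the second, use $|n\omega|\lesssim R^{-1}$, \eqref{u0} and \eqref{cau}.
\item For the third, use \eqref{I3}, \eqref{u0} and \eqref{vb}. The terms containing both $\nabla'u_0$ and $\nabla'v$ give $R^{-1-6\nu}W\CN$. The others give $R^{-1+2\nu-\kappa}W\CN$.
\item The fourth is bounded by $R^{-1-\kappa}\|r_W^a\wt\tau^{-a}\Lambda^+u_0\|\,\|\tau^ar_W^{-a}Dv\|\lesssim R^{-1-\kappa}W^{1/2}Z$.
\end{itemize}
On $\Omega_R$ we have $r_W^{a+\nu}\lesssim R^{1/2+2\nu}W^{-1/2}$. Taking the supremum over $F_*$ therefore gives
\[
\|r_W^{a+\nu}\wt\tau^{-a}\Lambda^+u_0\|_{L^2(\Omega_R)}\lesssim R^{-\nu}Z .
\]
Sum over $R$, and add the contribution of $u_1$, which is $\CO(Z)$ by \eqref{Z}. We obtain
\[
\|r_W^{a+\nu}\wt\tau^{-a}\Lambda^+u\|\lesssim W^{1/2}\CN+\|r_W^a\wt\tau^{-a}\Lambda^+u\| .
\]
The last term is absorbed by means of $r_W^a\le\varepsilon r_W^{a+\nu}+C_\varepsilon$ and \eqref{ub}.
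\end{proof}

We can now prove Proposition \ref{bil}. Since $\wt p^{-a}\le\wt\tau^{-a}+r_W^{-a}$, the estimates \eqref{ub}, \eqref{pe} and Lemma \ref{in} give
\begin{equation}\label{fin}
\|p^{a+\nu}\wt p^{-a}Du\|\lesssim W^{1/2}\CN .
\end{equation}
The same bound holds for $\nabla^+u$. Interpolate it with $\|r^{6\nu}\nabla^+u\|\lesssim W^{1/2}\CN$, giving the latter the weight $\nu/(a+\nu)$. This yields
\begin{equation}\label{fin2}
\|r^{\nu^2}p^a\wt p^{-a}\nabla^+u\|\lesssim W^{1/2}\CN .
\end{equation}
Apply \eqref{fin} and \eqref{fin2} to $v_1$, and \eqref{fin} to $v_2$. After the reflection $t\mapsto T-t$, the weight for $v_2$ is $\wt p^{a+\nu}p^{-a}$. Its products with the two weights for $v_1$ are $(p\wt p)^\nu$ and $r^{\nu^2}\wt p^\nu$. The Cauchy--Schwarz inequality finishes the proof.\qed

\end{document}
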